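\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem \ref{thm:class}(a)}
\newtheorem*{theoremB}{Theorem \ref{thm:class}(b) (restated)}
\newtheorem*{theoremC}{Theorem \ref{thm:cuts} (restated)}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\rcastar}{\mathsf{RCA}^*_0}
\newcommand{\wklstar}{\mathsf{WKL}^*_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Con}{\mathrm{Con}}
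\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supexp}{\mathrm{superexp}}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\res}{{\upharpoonright}}

\title{Models of arithmetic without primitive recursion\\ are classified by their cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the countable models of $\wklstar$ in which $\Sigma^0_1$ induction fails. Such a model is determined up to isomorphism by the second-order structure on any one of its proper exponentially closed $\Sigma^0_1$-cuts, together with a single subset of that cut. The only constraints on this subset are first-order. We also show that the countable structures occurring as such cuts are exactly the countable models of one consistency statement over $\wklstar$, and that $\wklstar$ does not prove this statement.

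These results settle the questions left open by Ko{\l}odziejczyk and Yokoyama on categorical characterizations of the natural numbers. There is a weakest second-order sentence whose models are, provably in $\rcastar$, all isomorphic to the natural numbers. Moreover, for every $n$, some true $\forall\Pi^0_n$-conservative extension of $\rcastar$ has a provably categorical characterization of the natural numbers.
\end{abstract}

Dedekind's proof of categoricity uses primitive recursion. Simpson and Yokoyama \cite{sy} asked whether some second-order description of $\tuple{\bbn,S,0}$ can be proved categorical without it, either in the weak base theory $\rcastar$ or in a $\Pi^0_2$-conservative extension of that theory. Ko{\l}odziejczyk and Yokoyama \cite{ky} showed that no single sentence works in $\rcastar$, and they identified the obstruction. If $\Sigma^0_1$ induction fails in $\m=\tuple{M,\X}\models\rcastar$, then $\m$ has a proper $\Sigma^0_1$-definable cut $I$ closed under exponentiation. We call such a cut \emph{small}. The structure
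\[ \m|I=\tuple{I,\X_I},\qquad\text{where } \X_I=\{X\cap I: X\in\X\}, \]
satisfies $\wklstar$. It gives $\m$ a second system of natural numbers, shorter than the first.

Small cuts have since become a basic tool for studying collection in the absence of induction \cite{kky,fkwy}. Behind these applications lies a structural question.

\begin{question}\label{q:structure}
To what extent does a small cut determine the model in which it lives? Which structures occur as small cuts?
\end{question}

We answer both parts for countable models. A \emph{gauge} in $\m$ is a set $A=A_0\oplus G\in\X$ such that $G$ is unbounded, its order type is a small cut $I$, and $I<\min G$. Every small cut comes from a gauge, and the part $A_0$ can hold any finite list of parameters. In Section 2 we define a set $\tr(A)\in\X_I$, the \emph{trace} of $A$, which records the true $\Sigma_1(A)$ statements about elements of $I$. Put
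\[ \Inv(\m,A)=\tuple{I,\X_I,\tr(A)}. \]
Our main theorem says that this is a complete invariant, and describes its range.

\begin{theorem}\label{thm:class}
\begin{itemize}
\item[(a)] Let $\m,\n$ be countable models of $\wklstar$ with gauges $A,B$. Every isomorphism from $\Inv(\m,A)$ onto $\Inv(\n,B)$ extends to an isomorphism from $\tuple{\m,A}$ onto $\tuple{\n,B}$.
\item[(b)] There is a recursively enumerable set $\Gamma$ of first-order sentences with the following property. If $\tuple{I,\Y}\models\wklstar$ is countable and $P\in\Y$, then $\tuple{I,\Y,P}$ is the invariant of a countable model of $\wklstar$ with a gauge if and only if $\tuple{I,P}\models\Gamma$.
\end{itemize}
\end{theorem}

The closest published result is the isomorphism theorem of Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{fkwy}. It says that two countable models of $\wklstar$ are isomorphic if they have \emph{the same first-order universe} and share a counterexample to $\Sigma^0_1$ induction. This is a special case of part (a), which reconstructs the first-order universe as well. Part (a) also applies to $\BS_n+\exp+\neg\IS_n$ for every $n\ge1$ (Corollary \ref{cor:bsn}). Its proof develops the back-and-forth method with coded types used in \cite{kossak,kaye,fkwy}, which goes back to Smory\'nski, Kotlarski and Vencovsk\'a.

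Part (b) is a tool for building models. Once $I$ and $P$ are given, the family $\Y$ can be chosen freely, provided that it is countable, contains $P$, and satisfies $\wklstar$.

A consequence of part (a) is that every statement about $\m$ translates into a statement about its invariant (Corollary \ref{cor:translation}). Mengzhou Sun has announced, in talks on cofinal extensions, a correspondence of this kind between the first-order theory of a model and the second-order theory of a definable cut. We have not seen a written account, and we claim no priority for the translation.

It was known that $\omega$, with any countable Scott set, occurs as a small cut (see \cite{kky}). So does any countable recursively saturated model of $\wklstar+\supexp$ \cite[Section 5]{ky}. In Section 4 we define a $\Sigma^1_1$ sentence $\Ext$, which asserts that Herbrand consistency holds for infinitely many iterations of the exponential function. It gives the exact criterion.

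\begin{theorem}\label{thm:cuts}
A countable structure has the form $\m|I$, for a small cut $I$ of some $\m\models\rcastar$, if and only if it satisfies $\wklstar+\Ext$. The sentence $\Ext$ follows from $\supexp$ over $\rcastar$, but it is not provable in $\wklstar$.
\end{theorem}

We then return to categoricity. A provably categorical characterization of $\bbn$ was found in \cite{ky} for the false theory $\rcastar+\neg\WKL$. It was also shown there that, in a first-order conservative extension of $\rcastar$, any such characterization must contradict $\wklstar+\supexp$. Two questions remained.

\begin{question}\label{q:cat}
Can $\supexp$ be dropped from this last result? Is there a provably categorical characterization of $\bbn$ in a \emph{true} $\Pi^0_2$-conservative extension of $\rcastar$?
\end{question}

The answers are no and yes, respectively.

\begin{theorem}\label{thm:weakest}
There is a second-order sentence $\kappa$ such that:
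\begin{itemize}
\item[(a)] $\rcastar$ proves that every model of $\kappa$ is isomorphic to $\tuple{\bbn,S,0}$;
\item[(b)] if $\psi$ is any sentence with property (a), then $\rcastar$ proves that every model of $\psi$ is a model of $\kappa$;
\item[(c)] it is consistent with $\wklstar$ that $\tuple{\bbn,S,0}\models\kappa$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:true}
For each $n\in\omega$ there are a theory $T$ and a second-order sentence $\psi$ such that:
\begin{itemize}
\item[(a)] $T$ extends $\rcastar$ by one sentence true in $\tuple{\omega,\mathcal P(\omega)}$;
\item[(b)] $T$ is $\forall\Pi^0_n$-conservative over $\rcastar$;
\item[(c)] $T$ proves that $\psi$ holds in $\tuple{\bbn,S,0}$ and characterizes it up to isomorphism.
\end{itemize}
\end{theorem}

By \cite[Theorem 4]{ky}, no single $T$ can serve for all $n$.

Section 1 collects background, and Section 2 introduces traces. Theorem \ref{thm:class} is proved in Section 3, and Theorem \ref{thm:cuts} in Section 4. Section 5 contains the applications to categoricity.

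\section{Preliminaries}

General references are \cite{hp} for first-order and \cite{sosoa} for second-order arithmetic. The theory $\rcastar$ of \cite{ss} consists of $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and $\exp$. Adding Weak K\"onig's Lemma gives $\wklstar$. We write $\EA$ for $\mathrm I\Delta_0+\exp$, and $\EA(A)$ for its relativization to a predicate $A$. A $\forall\Pi^0_n$ sentence has the form $\forall X\,\pi(X)$ with $\pi\in\Pi^0_n$.

Except in Section 4, the language has a symbol for $2^x$, which may occur in bounded formulas. With this convention $\EA(A)$ is $\Pi_1(A)$-axiomatized. The code $\tuple{x_1,\dots,x_r}$ of a tuple is at least as large as its entries. We write $X\res n$ for the string of the first $n$ bits of $X$, coded by a number below $2^{n+1}$. The iterates of exponentiation are $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. If $I$ is a proper cut, then $\X_I$ consists of the subsets of $I$ coded by elements of $M$, so it does not depend on $\X$.

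We use the following known facts.

\begin{itemize}
\item[(F1)] $\rcastar$ proves $\Sigma^0_1$ collection. If $\tuple{M,A}\models\BS_1(A)+\exp$, then the $\Delta_1(A)$-definable sets form a model of $\rcastar+\neg\WKL$. Any countable model of $\rcastar$ extends to a countable model of $\wklstar$ with the same first-order universe. See \cite[Section 4]{ss} and the proof of \cite[Proposition 11]{ky}.

\item[(F2)] If $I$ is a proper cut of $\m\models\rcastar$ closed under $\exp$, then $\m|I\models\wklstar$ \cite[Theorem 4.8]{ss}.

\item[(F3)] In a model of $\rcastar$, any two disjoint bounded $\Sigma^0_1$-definable sets are separated by a coded finite set \cite[Proposition 4]{cm}.

\item[(F4)] In a model of $\rcastar$, the $\Sigma^0_1$-definable cuts are exactly the order types of unbounded sets. For a cut $J$ defined by $\exists y\,\theta(x,y)$, one can take the set of codes of sequences $y_0,\dots,y_i$ in which each $y_x$ is the least witness for $x\in J$. If $\IS_1(A)$ fails, then some small cut is $\Sigma_1(A)$-definable \cite[Lemma 9]{ky}.

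\item[(F5)] There is a $\Delta_0$ formula $U(e,x,\sigma)$ with the following property. For each $\Delta_0(X)$ formula $\varphi(x,X)$, there are $e\in\omega$ and a term $t$ such that $\EA(X)$ proves
\[ U(e,x,X\res w)\to\varphi(x,X),\qquad \varphi(x,X)\wedge w\ge t(x)\to U(e,x,X\res w). \]
This is the usual truth definition for bounded formulas \cite[Section V.5]{hp}, with the length of $\sigma$ serving as the bound on the evaluation.
\end{itemize}

By (F4), given a small cut $I$ and a set $A_0$, there is an unbounded set $G$ of order type $I$. After adding a constant to all elements of $G$, we obtain a gauge $A_0\oplus G$ with cut $I$.

\begin{lemma}\label{lem:restrict}
Let $I$ be a small cut of $\m\models\rcastar$. Every subset of $I$ that is $\Sigma^0_1$-definable in $\m$ is $\Sigma^0_1$-definable in $\m|I$. Consequently, there is at most one small cut $I$ with $\m|I\models\IS^0_1$.
\end{lemma}

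\begin{proof}
Let $\{g_i:i\in I\}\in\X$ be unbounded and listed in increasing order. Let $\exists y\,\theta(j,y)$ define the given subset. The set
\[ D=\{\tuple{i,j}\in I:\exists y<g_i\,\theta(j,y)\} \]
and its complement in $I$ are both $\Sigma^0_1$, so $D\in\X_I$ by (F3). The given subset is the projection of $D$. In particular, if there are two small cuts, the shorter is a proper $\Sigma^0_1$-cut of the structure on the longer.
\end{proof}

\section{Frames and traces}

We will build models as unions of structures in which collection may fail, so we define traces in that generality.

\begin{definition}
Let $\tuple{K,A}\models\EA(A)$, where $A=A_0\oplus G$ and $G$ is unbounded. Let $g_i$ be the element of $G$ with exactly $i$ predecessors in $G$, if there is one. Let $I$ be the cut of those $i$ for which $g_i$ exists. We call $\tuple{K,A}$ a \emph{frame with cut $I$} if $I$ is closed under $\exp$ and $I<g_0$.

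For $b\in K$, and a set $X$ such that $\EA(A,X)$ holds, let
\[ \tr(b,X)=\{\tuple{e,j,i,k}\in I: U(e,\tuple{b,g_i,j},X\res g_k)\}. \]
We write $\tr(A)$ for $\tr(0,A)$.
\end{definition}

We often omit $A$ from the notation for a frame. Frames form a recursively axiomatized first-order class, and $\tuple{I,\tr(A)}$ is uniformly definable in them. The relation $y=g_i$ is $\Delta_0(A)$. Traces have three properties that we use repeatedly.

\begin{itemize}
\item[(T1)] For $m<n\in I$, the statement $m\in\tr(b,X)$ is expressed by a fixed $\Delta_0(A,X)$ formula in $m,b,g_n$. It depends on $X$ only through $X\res g_n$.

\item[(T2)] For each $\Delta_0(X)$ formula $\varphi$ there is $e\in\omega$ such that, in every frame and for all $i,j\in I$,
\[ \varphi(b,g_i,j,X)\iff \exists k\in I\ \tuple{e,j,i,k}\in\tr(b,X). \]
When the left side holds, any $k$ with $g_k\ge t(\tuple{b,g_i,j})$ is a witness. Here $e$ and $t$ come from (F5).

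\item[(T3)] If $A$ is a gauge in $\tuple{M,\X}\models\rcastar$ and $X\in\X$, then $\tr(b,X)\in\X_I$. This follows from (T1) and (F3).
\end{itemize}

For the rest of this section, fix a countable model $\tuple{I,\Y}$ of $\wklstar$. A frame $K$ is \emph{tame} if its cut is $I$ and, for every $c\in K$ and every $\Delta_0(A)$ formula $\varphi$,
\[ \{\tuple{i,j}\in I: K\models\varphi(c,g_i,j)\}\in\Y. \]
For an element $b$ of a frame whose cut includes $I$, the \emph{hull} of $b$ consists of all elements of the form
\[ \text{the least }x\le g_i\text{ such that }\varphi(x,b,g_i,j), \]
where $i,j\in I$ and $\varphi$ is $\Delta_0(A)$. A tame frame is \emph{principal} if it is the hull of one of its elements. Principal frames are countable.

\begin{lemma}\label{lem:hull}
Let $K^*$ be a frame with cut $I^*\succcurlyeq I$, and let $b\in K^*$. Assume that:
\begin{itemize}
\item[(i)] $b\le g_i$ for some $i\in I$;
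\item[(ii)] for each $i\in I$ there is $k\in I$ with $2^{g_i}\le g_k$;
\item[(iii)] $\tr(b,A)\cap I\in\Y$.
\end{itemize}
Then the hull $K$ of $b$ is a $\Delta_0(A)$-elementary substructure of $K^*$ and a principal tame frame. It contains $b$ and all $g_i$ with $i\in I$.
\end{lemma}

\begin{proof}
Clearly $K$ contains $b$, the elements of $I$, and the $g_i$ for $i\in I$. If $i'\le i$, then $g_{i'}$ is $\Delta_0(A)$-definable from $g_i$ and $i'$. So finitely many elements of $K$ can always be defined using a common pair $i,j$, with $i\in I$ as large as we wish. By (ii), the value of any term on these elements is below some $g_k$ with $k\in I$. Hence $K$ is closed under the operations and under least witnesses for bounded quantifiers. It follows that $K$ is $\Delta_0(A)$-elementary in $K^*$ and satisfies $\EA(A)$.

Let $\varphi$ be $\Delta_0(A)$, and put
\[ D_\varphi=\{\tuple{i,j}\in I:K^*\models\varphi(b,g_i,j)\}. \]
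Apply (T2) in $K^*$ to both $\varphi$ and $\neg\varphi$. For $i,j\in I$, conditions (i) and (ii) let us take the witness $k$ in $I$. Thus $D_\varphi$ is $\Delta^0_1$-definable in $\tuple{I,\Y}$ from the set in (iii), and $D_\varphi\in\Y$.

Suppose $c\in K$ is defined using $i_0,j_0$. Then $\varphi(c,g_i,j)$ is equivalent to a bounded formula in $b$, $g_{\max(i,i_0)}$ and $\tuple{i,j,i_0,j_0}$. So all the sets in the definition of tameness belong to $\Y$.

It remains to show that the cut of $K$ is $I$. Let $c\in K$ and $c\le n\in I$. The set $\{j\in I:j\le c\}$ belongs to $\Y$ and is bounded, so it has a greatest element $j$. Then $j\le c<j+1$, so $c=j$. Thus $I$ is an initial segment of $K$. Any element of $G\cap K$ is at most $g_i$ for some $i\in I$. Its index in $G$ belongs to $K$ and is at most $i$, so it lies in $I$.
\end{proof}

The next lemma adds elements to a frame while keeping the cut fixed. Weak K\"onig's Lemma in the cut is used to choose the trace of the new element.

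\begin{lemma}\label{lem:extend}
Let $K$ be a principal tame frame, let $a,c\in K$ and $Y\in\Y$, and let $\theta$ be $\Delta_0(A)$. For $n\in I$, write $\theta_n(y)$ for $\theta(y,c,g_n,n,Y\res n)$. Assume that in $K$:
\begin{itemize}
\item[(i)] $\theta_n(y)$ implies $\theta_m(y)$ whenever $m\le n$;
\item[(ii)] for each $n\in I$, some $y<a$ satisfies $\theta_n$.
\end{itemize}
Then $K$ has a $\Delta_0(A)$-elementary extension to a principal tame frame in which a single $y<a$ satisfies $\theta_n$ for all $n\in I$.
\end{lemma}

\begin{proof}
Let $K$ be the hull of $b$. Let $T$ consist of the binary strings $s\in I$ such that, with $n$ the length of $s$,
\[ K\models\exists y<a\,\big[\theta_n(y)\wedge\forall m<n\,\big(s(m)=1\leftrightarrow m\in\tr(\tuple{b,y},A)\big)\big]. \]
By (T1), this is a bounded condition on $\tuple{a,b,c}$, $g_n$ and $\tuple{n,s,Y\res n}$. Tameness gives $T\in\Y$. By (i), $T$ is a tree.

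Given $n\in I$, take $y$ as in (ii). The first $n$ bits of $\tr(\tuple{b,y},A)$ are coded in $K$. The code is below $2^{n+1}$, so it is in $I$. Hence $T$ is infinite in $\tuple{I,\Y}$, and it has a path $Q\in\Y$.

Consider the type over $K$ which says that $y<a$, that $\theta_n(y)$ holds for each $n\in I$, and, for each $m\in I$, that $m\in\tr(\tuple{b,y},A)$ has the truth value $Q(m)$. By the choice of $Q$ it is finitely satisfiable. Let $y$ realize it in some $K^*\succcurlyeq K$. Lemma \ref{lem:hull} applies to $\tuple{b,y}$. The hull of this pair includes $K$, and it is the required extension.
\end{proof}

\section{Classification: uniqueness and existence}

\begin{theoremA}
Let $\m,\n$ be countable models of $\wklstar$ with gauges $A,B$. Every isomorphism from $\Inv(\m,A)$ onto $\Inv(\n,B)$ extends to an isomorphism from $\tuple{\m,A}$ onto $\tuple{\n,B}$.
\end{theoremA}

\begin{proof}
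Write $\m=\tuple{M,\X}$ and $\n=\tuple{N,\Y}$. Identify the two invariants, so that the models share the cut $I$, and $\X_I=\Y_I$ and $\tr(A)=\tr(B)$. Let $(g_i)$ and $(h_i)$ be the cofinal sequences given by $A$ and $B$.

For finite tuples from $\m$ and $\n$ respectively, write $\bar b,\bar X\sim\bar c,\bar Y$ if, for all $\Delta^0_0$ formulas $\varphi$ and all $i,j\in I$,
\[ \m\models\varphi(\bar b,g_i,j,A,\bar X)\iff\n\models\varphi(\bar c,h_i,j,B,\bar Y). \]
By (T2), this holds whenever $\tr(\tuple{\bar b},A\oplus\bar X)=\tr(\tuple{\bar c},B\oplus\bar Y)$. In particular the empty tuples are related. We show that $\sim$ has the back-and-forth property. Assume $\bar b,\bar X\sim\bar c,\bar Y$. By symmetry, it is enough to add a number or a set on the side of $\m$.

\emph{Adding a number.} Let $b\in M$, say $b<g_r$. By (T3), the set $D=\tr(\tuple{\bar b,b},A\oplus\bar X)$ is in $\X_I$. So $D=Z\cap I$ for some $Z\in\Y$. For $r\le n\in I$, the model $\m$ satisfies:
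\begin{center}
there is $y<g_r$ such that $\tr(\tuple{\bar b,y},A\oplus\bar X)$ begins with $D\res n$.
\end{center}
By (T1), this is a bounded statement about $\bar b,g_n,A,\bar X$ and the element $\tuple{r,n,D\res n}$ of $I$. It therefore transfers to $\n$. Thus, for every $n\in I$, there is $y<h_r$ such that $\tr(\tuple{\bar c,y},B\oplus\bar Y)$ agrees with $Z$ below $n$.

Suppose no single $y$ works for all $n$. Then for each $y<h_r$ there is a number of the form $h_n$ such that a disagreement occurs below $n$. By $\Sigma^0_1$ collection in $\n$, these numbers can be bounded by one $h_{n^*}$. This contradicts the previous paragraph for $n=n^*$. So some $c<h_r$ satisfies $\tr(\tuple{\bar c,c},B\oplus\bar Y)=D$, and then $\bar b,b,\bar X\sim\bar c,c,\bar Y$.

\emph{Adding a set.} Let $X\in\X$. Put $D=\tr(\tuple{\bar b},A\oplus\bar X\oplus X)$, and again write $D=Z\cap I$ with $Z\in\Y$. By (T1), a binary string $\sigma\in N$ of length at least $h_n$ determines the first $n$ bits of $\tr(\tuple{\bar c},B\oplus\bar Y\oplus\sigma)$. Let $T$ consist of those $\sigma$ for which these bits agree with $Z$ whenever $h_n$ is at most the length of $\sigma$. This is a tree, and it belongs to $\Y$.

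For $n\in I$, the string $X\res g_n$ witnesses in $\m$ the bounded statement:
\begin{center}
there is $\sigma$ of length $g_n$ such that $\tr(\tuple{\bar b},A\oplus\bar X\oplus\sigma)$ begins with $D\res n$.
\end{center}
Transferring it, we see that $T$ has a string of length $h_n$. Since the $h_n$ are cofinal, $T$ is infinite. Any path $Y\in\Y$ satisfies $\tr(\tuple{\bar c},B\oplus\bar Y\oplus Y)=D$. Hence $\bar b,\bar X,X\sim\bar c,\bar Y,Y$.

By countability, we obtain an isomorphism. The relation $\sim$ respects the formulas $x=j$ for $j\in I$, and matches membership in $A$ with membership in $B$. So the isomorphism fixes $I$ pointwise and maps $A$ to $B$.
\end{proof}

Let $\Gamma$ be the set of sentences, in the first-order language of arithmetic with one extra predicate, that hold in $\tuple{I,\tr(A)}$ for every frame $\tuple{K,A}$ with cut $I$. By the completeness theorem, $\Gamma$ is recursively enumerable.

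\begin{theoremB}
Let $\tuple{I,\Y}\models\wklstar$ be countable, and let $P\in\Y$. Then $\tuple{I,P}\models\Gamma$ if and only if $\tuple{I,\Y,P}=\Inv(\m,A)$ for some countable $\m\models\wklstar$ with a gauge $A$.
\end{theoremB}

\begin{proof}
The right-to-left direction is immediate. Assume $\tuple{I,P}\models\Gamma$. By compactness, there is a frame $K^*$ with cut $I^*$ and trace $P^*$ such that $\tuple{I,P}\preccurlyeq\tuple{I^*,P^*}$.

We check the hypotheses of Lemma \ref{lem:hull} for $b=0$. Only (ii) needs an argument. The condition ``$i\le k$ and $2^{g_i}\le g_k$'' is a bounded property of $g_k$ and $i$. By (T2), it defines a relation between $i$ and $k$ that is definable in $\tuple{I^*,P^*}$. Every $i\in I^*$ is related to some $k\in I^*$. By elementarity, every $i\in I$ is related to some $k\in I$. So the hull of $0$ is a principal tame frame $K_0$, and its trace is $P^*\cap I=P$.

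Using Lemma \ref{lem:extend}, build a $\Delta_0(A)$-elementary chain $K_0\subseteq K_1\subseteq\cdots$ of principal tame frames. Arrange that each of the following countably many tasks is carried out at some stage.
\begin{itemize}
\item[(1)] Given $Y\in\Y$, add $y<g_0$ coding a set whose intersection with $I$ is $Y$. Here $\theta_n(y)$ says that the first $n$ bits of $y$ are $Y\res n$.
\item[(2)] Given $a,c$ from some stage and a $\Delta_0(A)$ formula $\delta$, let $\theta_n(y)$ be $\forall z<g_n\,\neg\delta(y,z,c)$. If each $\theta_n$ has a solution below $a$, add a common solution below $a$.
\end{itemize}

The union $\tuple{M,A}$ is a countable tame frame with trace $P$. Tameness shows that every subset of $I$ coded in $M$ belongs to $\Y$. The tasks (1) give the converse.

Suppose that $M\models\forall y<a\,\exists z\,\delta(y,z,c)$ and that no $g_n$ bounds a witness for every $y<a$. By $\Delta_0(A)$-elementarity, the condition in the corresponding task (2) held when that task was considered. So some $y<a$ has no witness below any $g_n$. This is impossible, since the $g_n$ are cofinal. Hence $\tuple{M,A}\models\BS_1(A)+\exp$. By (F1), there is a countable model $\m=\tuple{M,\X}$ of $\wklstar$ with $A\in\X$, and its invariant is $\tuple{I,\Y,P}$.
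\end{proof}

The uniqueness theorem has a purely first-order form at every level of the arithmetical hierarchy.

\begin{corollary}\label{cor:bsn}
Let $n\ge1$, and let $M,N$ be countable models of $\BS_n+\exp$ with a common proper cut $I$ closed under $\exp$. Assume that:
\begin{itemize}
\item[(i)] for some $\Sigma_n$ formula $\theta$, the cut $I$ is defined by $\theta(x,b)$ in $M$ and by $\theta(x,c)$ in $N$;
\item[(ii)] $M$ and $N$ code the same subsets of $I$;
\item[(iii)] $b$ and $c$ satisfy the same $\Sigma_n$ formulas with parameters from $I$.
\end{itemize}
Then some isomorphism from $M$ onto $N$ fixes $I$ pointwise and maps $b$ to $c$.
\end{corollary}

\begin{proof}
The $\Delta_n$-definable sets of either model satisfy $\rcastar$, and $\Sigma^0_1$ formulas about them translate uniformly into $\Sigma_n$ formulas (see \cite[Section I.2]{hp} and \cite[Section 1]{fkwy}). In each model, apply the recipe of (F4) to $\theta$. Remove the first $r$ elements of the resulting set, where $r\in I$ is large enough that the rest lies above $I$ in both models. Joining with $\{b\}$ and $\{c\}$ respectively gives gauges defined by the same formulas. By (iii), they have the same trace. Extend both models to models of $\wklstar$ by (F1), and apply Theorem \ref{thm:class}(a).
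\end{proof}

\begin{corollary}\label{cor:translation}
For every formula $\varphi(x,X)$ of second-order arithmetic there is a formula $\varphi^*(x,X)$ such that, whenever $A$ is a gauge with cut $I$ in $\m\models\wklstar$ and $j\in I$,
\[ \m\models\varphi(j,A)\iff\m|I\models\varphi^*(j,\tr(A)). \]
\end{corollary}

\begin{proof}
The invariant is uniformly interpretable in $\tuple{\m,A}$, and statements about it are closed under Boolean operations. By compactness, it suffices to show the following: if $\tuple{\Inv(\m,A),j}$ and $\tuple{\Inv(\n,B),k}$ are elementarily equivalent, then $\m\models\varphi(j,A)$ exactly when $\n\models\varphi(k,B)$.

Regard the two models, with their parameters, as one many-sorted structure. Replace it by a countable recursively saturated structure with the same theory. The two invariants are now elementarily equivalent and jointly recursively saturated, so they are isomorphic by a map sending $j$ to $k$. Theorem \ref{thm:class}(a) gives the conclusion.
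\end{proof}

\section{Classification: which cuts occur}

In this section, bounded formulas are in the language without a symbol for $2^x$. Recall that the relations $y=2^x$, $y=\exp_k(x)$ and $x\in y$ have $\Delta_0$ definitions whose basic properties are provable in $\EA$ \cite[Section V.3]{hp}. Write $E(k,x,y)$ for the second one.

Fix a finite set $V$ of $\Pi_1$ theorems of $\EA$ with the following properties.
\begin{itemize}
\item[(V1)] $V$ proves $\mathrm{PA}^-$ and that every number is even or odd. It proves that $2^x$ is an increasing partial function with downward closed domain, and that $2^x\ge x^2$ when $x\ge4$.
\item[(V2)] $V$ proves that $E$ is the graph of a partial function, strictly increasing in $k$, with $\exp_k(x)\ge k$. It proves that if $E(u,c,d)$, then $\exp_j(c)$ exists for all $j\le u$ and obeys its recursion equations.
\item[(V3)] In any model of $V$, every proper cut closed under $\exp$ satisfies $\BS_1+\exp$.
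\end{itemize}
To arrange (V3), recall that $\EA$ is finitely axiomatizable \cite{gd}, so it follows from $\exp$ and a finite part of $\mathrm I\Delta_0$. Over $\EA$, the scheme $\BS_1$ reduces to a single instance, by means of the universal $\Sigma_1$ formula. The usual overspill proof that this instance holds in a proper cut uses one instance of the $\Delta_0$ least number principle.

Suppose $K\models V+E(u,c,d)$, and let $J$ be a cut of $K$ below $u$. Then
\[ K[J]=\{x\in K: x\le\exp_j(c)\text{ for some }j\in J\} \]
is closed under $\exp$ and omits $d$. So it satisfies $\BS_1+\exp$. In this model, $\exp_j(c)$ exists exactly when $j\in J$.

Add finitely many Skolem functions for the bounded quantifiers in $V$, in $E$, and in the formula $x\in y$. This gives a finite universal theory $V^\forall$ that implies $V$ and makes the last two formulas equivalent to open ones. We include the equality axioms in $V^\forall$. In a model of $\EA$, least witnesses give definable, polynomially bounded interpretations of the new symbols.

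\begin{definition}
Working in $\rcastar$, add three constants $c,u,d$ to the language of $V^\forall$. Let $H_k$ consist of all closed instances of $V^\forall$ together with the open sentences
\[ E(u,c,d),\qquad \bar j\le u\ \ (j\le k),\qquad \bar n<c\ \ (n\in\bbn). \]
Let $\mathrm{HC}(k)$ say that every finite subset of $H_k$ is satisfied by some assignment of truth values to its atomic sentences. The sentence $\Ext$ says:
\begin{center}
there is an unbounded set $X$ such that $\mathrm{HC}(k)$ holds\\ whenever $X$ has a subset with $k$ elements.
\end{center}
\end{definition}

The set $C=\{k:\mathrm{HC}(k)\}$ is a $\Pi_1$-definable initial segment. By (F4), $\Ext$ says that $C$ includes some $\Sigma^0_1$-definable cut.

We will use the usual soundness argument for Herbrand refutations. Suppose that finitely many function symbols and constants are given definable, polynomially bounded interpretations in a model of $\EA$. The value of a term is then bounded by an elementary function of its length and of the constants. Hence all terms in a finite set, even a nonstandard one, can be evaluated by bounded recursion. The resulting truth assignment satisfies all instances over these terms of any standard universal sentence true under the interpretation.

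\begin{theoremC}
\begin{itemize}
\item[(a)] If $I$ is a small cut of $\m\models\rcastar$, then $\m|I\models\wklstar+\Ext$.
\item[(b)] Every countable model of $\wklstar+\Ext$ has the form $\m|I$, where $\m\models\rcastar$ and $I$ is a small cut that is $\Sigma_1$-definable with number parameters.
\item[(c)] $\rcastar+\supexp$ proves $\Ext$, but $\wklstar$ does not.
\end{itemize}
\end{theoremC}

\begin{proof}[Proof of (a)]
In view of (F2), only $\Ext$ needs proof. Pick $c\in M\setminus I$, and let
\[ J=\{k\in I:\exp_k(c)\text{ exists in }M\}. \]
By Lemma \ref{lem:restrict}, $J$ is a $\Sigma^0_1$-cut of $\m|I$. Let $k\in J$, and let $F\in I$ be a finite subset of $H_k$. Evaluate the terms of $F$ in $M$, interpreting the three constants by $c$, $k$ and $\exp_k(c)$. Every numeral in $F$ denotes an element of $I$, so the resulting assignment satisfies $F$. Its code is elementarily bounded in $F$, and hence lies in $I$. Thus $\m|I\models\mathrm{HC}(k)$.
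\end{proof}

The proof of (b) uses the arithmetized completeness method in $\wklstar$, as developed by Enayat and Wong \cite{ew}.

\begin{proof}[Proof of (b)]
Let $\tuple{I,\Y}\models\wklstar+\Ext$ be countable, and let $J\subseteq C$ be a $\Sigma^0_1$-cut. If $C=I$, put $H=\bigcup_{k\in I}H_k$. Otherwise $J\ne C$, since a proper cut cannot be both $\Sigma^0_1$ and $\Pi^0_1$. In this case choose $k\in C\setminus J$ and put $H=H_k$.

In both cases $H\in\Y$, every $I$-finite subset of $H$ is satisfiable, and $H$ contains $\bar j\le u$ for all $j\in J$. By WKL, there is a truth assignment $v_0\in\Y$, defined on all atomic sentences, that satisfies $H$.

Consider any assignment $v\in\Y$ that satisfies $H$ and all closed instances of $V^\forall$, possibly in a language with finitely many further constants. The closed terms in $I$, modulo equality according to $v$, form a model $K(v)$ of $V^\forall$. Bounded induction with parameter $v$ shows that $n\mapsto\bar n$ embeds $I$ in $K(v)$. The image is an initial segment: if $K(v)\models t\le\bar n$, then there is a greatest $j\le n$ such that $v$ makes $\bar j\le t$ true, and discreteness gives $K(v)\models t=\bar j$. We identify $I$ with this segment. For each term $t$, the set $\{n\in I:K(v)\models n\in t\}$ can be read off from $v$, so it belongs to $\Y$.

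List $\Y$ as $\{Y_m:m\in\omega\}$. We construct assignments $v_0\subseteq v_1\subseteq\cdots$ in $\Y$. Given $v_m$, add a constant $z_m$ and consider the following set of sentences, which belongs to $\Y$:
\begin{itemize}
\item all closed instances of $V^\forall$ in the enlarged language;
\item all literals made true by $v_m$;
\item the sentence $z_m<c$;
\item $\bar n\in z_m$ for $n\in Y_m$, and $\bar n\notin z_m$ for $n\notin Y_m$.
\end{itemize}
Let $F$ be an $I$-finite subset. Choose $s\in I$ coding a set that agrees with $Y_m$ on every $n$ mentioned in $F$. Substituting $\bar s$ for $z_m$ and applying $v_m$ gives an assignment that satisfies $F$. For the last group of sentences, this uses the absoluteness of bounded formulas between $I$ and $K(v_m)$. So WKL provides an assignment $v_{m+1}\in\Y$ satisfying the whole set.

Let $K=\bigcup_m K(v_m)$. This is a model of $V+E(u,c,d)$ that end extends $I$, with $I<c$ and $J<u$. Every subset of $I$ coded in $K$ belongs to $\Y$, and every member of $\Y$ has a code below $c$. Put $M=K[J]$. Then $M\models\BS_1+\exp$, and the subsets of $I$ coded in $M$ are exactly the members of $\Y$.

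By (F4), some $Z\in\Y$ is unbounded in $I$ and has order type $J$. Let $z\in M$ code $Z$. Then $I$ is defined in $M$ by the $\Sigma_1$ formula
\[ \exists j\,\big(\exp_j(c)\text{ exists, and }x\text{ is at most the }j\text{-th element of }z\big). \]
Let $\m$ be $M$ with its $\Delta_1$-definable sets. Then $I$ is small in $\m$, and $\m|I=\tuple{I,\Y}$.
\end{proof}

For (c), we construct a model that cannot be a proper cut of any model of $\EA$. Consistency statements were used to block end extensions by Adamowicz \cite{adamowicz}, in the setting of bounded arithmetic.

\begin{proof}[Proof of (c)]
Assume $\supexp$. Given $k$ and a finite $F\subseteq H_k$, interpret $c$ by a number exceeding all numerals in $F$, $u$ by $k$, and $d$ by $\exp_k(c)$. This shows that $\mathrm{HC}(k)$ holds for all $k$, so $\Ext$ holds.

For unprovability, choose a $\Delta_0$ formula $R$ such that $\exists a\,R(a,s)$ expresses, provably in $\EA$, that $V$ together with the sentence coded by $s$ has a Herbrand refutation. By the diagonal lemma, there is a $\Sigma_1$ sentence $\sigma$ with
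\[ V\vdash\sigma\leftrightarrow\exists a\,\exists d\,\big(R(a,\ulcorner\sigma\urcorner)\wedge E(a,1,d)\big). \]
The theory $V+\sigma$ is consistent. Otherwise it would have a Herbrand refutation, so $\sigma$ would be true, and $\omega$ would be a model of $V+\sigma$.

On the other hand, $\EA\vdash\neg\sigma$. Indeed, in a model of $\EA+\sigma$, the Skolem symbols of the finite theory $V+\sigma$ have polynomially bounded interpretations. By the soundness argument, the model contains no Herbrand refutation of $V+\sigma$. This contradicts $\sigma$.

Take a countable $K\models V+\sigma$, with witnesses $a,d$ as in the display. Since $V+\sigma$ is consistent, $a$ is nonstandard. Let
\[ J=\{j\in K: j+m<a\text{ for all }m\in\omega\}, \]
and form $M=K[J]$ using $E(a,1,d)$. Then $M\models\BS_1+\exp$. Since $\lfloor a/2\rfloor\in J\subseteq M$, we also have $a\in M$.

Suppose that $N\models\EA$ is a proper end extension of $M$, and pick $b\in N\setminus M$. In $N$ there is a greatest $j\le a$ such that $\exp_j(1)$ exists and is at most $b$. Every element of $J$ has this property, so $j=a-m$ for some $m\in\omega$. As $N$ is closed under $\exp$, it contains $\exp_a(1)$. The bounded formula $R(a,\ulcorner\sigma\urcorner)$ passes from $K$ to $M$, and from $M$ to $N$. Thus $N\models\sigma$, a contradiction.

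Expand $M$ to a countable model of $\wklstar$. By part (b), the expansion does not satisfy $\Ext$.
\end{proof}

\begin{remark}
All our results depend on exponentiation. In particular, the last argument does not settle the problem of Wilkie and Paris \cite{wp}, which asks whether every countable model of $\BS_1$ has a proper end extension satisfying $\mathrm I\Delta_0$.
\end{remark}

\section{Characterizations of the natural numbers}

We consider second-order sentences in the language with one unary function $f$ and one constant $c$. As in \cite{ky}, their quantifiers range over all relations that exist in the ambient model. A \emph{Peano system} is a structure that satisfies Dedekind's axioms. It is \emph{almost isomorphic} to $\bbn$ if each of its elements is the last term of a finite sequence $c,f(c),f(f(c)),\dots$

We need the following facts from \cite[Sections 2--4]{ky}. They hold in any $\m\models\rcastar$.
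\begin{itemize}
\item[(C1)] Each small cut $I$ gives a Peano system $\bba(I)$ in $\m$ that is not isomorphic to $\bbn$. It satisfies a sentence $\psi$ exactly when $\m|I$ satisfies ``$\tuple{\bbn,S,0}\models\psi$''.
\item[(C2)] For a sentence $\eta$ of second-order arithmetic, let $\psi_\eta$ say that the structure is a Peano system almost isomorphic to $\bbn$, and that it carries an order, addition and multiplication which obey the usual recursion equations and make $\EA+\eta$ true. Up to isomorphism in $\m$, the models of $\psi_\eta$ are $\tuple{\bbn,S,0}$, if $\m\models\eta$, and the systems $\bba(I)$ for small cuts $I$ with $\m|I\models\eta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:weakest}]
Let $\kappa$ be $\psi_\eta$, where $\eta$ is $\neg\WKL\vee\neg\Ext$. By Theorem \ref{thm:cuts}, no small cut satisfies $\eta$, so (C2) gives (a). By the same theorem, $\wklstar+\neg\Ext$ is consistent, which gives (c).

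For (b), let $\psi$ have property (a). Let $\m\models\rcastar$ be countable and contain a model of $\psi$. That model is isomorphic in $\m$ to $\tuple{\bbn,S,0}$, so $\m$ satisfies ``$\tuple{\bbn,S,0}\models\psi$''.

Suppose that $\m\models\WKL\wedge\Ext$. By Theorem \ref{thm:cuts}, $\m$ is the structure on a small cut of some $\n\models\rcastar$. By (C1), $\n$ contains a model of $\psi$ that is not isomorphic to its natural numbers. This contradicts the assumption on $\psi$. Hence $\m\models\eta$, and the given model of $\psi$ satisfies $\kappa$. The completeness theorem now gives (b).
\end{proof}

\begin{remark}
The sentence $\kappa$ is a provably categorical characterization of $\bbn$ in $\rcastar+\neg\WKL$, which is $\Pi^1_2$-conservative over $\rcastar$ \cite[Proposition 11]{ky}. Since $\kappa$ is consistent with $\wklstar$, the hypothesis $\supexp$ cannot be deleted from \cite[Theorem 4]{ky}. It can be replaced by $\Ext$, because the proof there uses it only to obtain a $\Sigma_1$-definable cut of the kind supplied by Theorem \ref{thm:cuts}(b). The example of $\kappa$ shows that no sentence strictly weaker than $\Ext$ over $\wklstar$ will do.
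\end{remark}

For Theorem \ref{thm:true} we use both parts of the classification. They let us change the theory of a small cut while preserving a given arithmetical statement in the ambient model.

\begin{proof}[Proof of Theorem \ref{thm:true}]
We may assume $n\ge1$. Let $\mathrm{Sat}_n(e,X)$ be universal, over $\rcastar$, for $\Sigma^0_n$ formulas whose only free variable is $X$. Let $\varphi(e,A)$ say that $\mathrm{Sat}_n(e,A_0)$ holds, where $A=A_0\oplus G$. Take $\varphi^*$ from Corollary \ref{cor:translation}. Choose $m\ge2$ such that $\varphi^*$ is equivalent over $\aca$ to a $\Sigma^1_m$ formula.

Let $\zeta$ be a single sentence that axiomatizes $\aca$ together with uniform $\Pi^1_m$ reflection for $\aca$. For each $\Sigma^1_m$ sentence $\chi$, we have $\zeta\vdash\chi\to\Con(\aca+\chi)$. As in Kreisel and L\'evy \cite{kl}, the second incompleteness theorem gives:
\begin{equation}\label{eq:unbounded}
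\text{if $\chi$ is $\Sigma^1_m$ and $\aca+\chi$ is consistent, then so is $\aca+\chi+\neg\zeta$.}
\end{equation}
Let $\eta$ be $\zeta\vee\neg\WKL$, let $\psi=\psi_\eta$, and put
\[ T=\rcastar+\eta+\text{``no small cut satisfies $\zeta$''}. \]
The last axiom is a single sentence, because small cuts are order types of sets. The standard model satisfies $\zeta$ and has no small cuts, so (a) holds. In a model of $T$, each small cut satisfies $\WKL\wedge\neg\zeta$, and hence fails $\eta$. So (c) follows from (C2).

To prove (b), let $\sigma(X)$ be a $\Sigma^0_n$ formula with index $e$, and suppose that $\rcastar+\exists X\,\sigma(X)$ is consistent. We find a model of $T+\exists X\,\sigma(X)$. By (F1), there is a countable $\m\models\rcastar+\neg\WKL$ containing a set $A_0$ with $\sigma(A_0)$. If no small cut of $\m$ satisfies $\zeta$, we are done.

Otherwise, let $I$ be a small cut satisfying $\zeta$, and extend $A_0$ to a gauge $A$ with cut $I$. Enlarging $\m$ to a model of $\wklstar$ changes neither the invariant nor the truth of $\sigma(A_0)$. So, by Corollary \ref{cor:translation}, $\Inv(\m,A)$ is a model of
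\[ \aca+\Gamma(P)+\varphi^*(\bar e,P). \]
For each finite conjunction $\gamma$ of members of $\Gamma$, the sentence $\exists P\,(\gamma(P)\wedge\varphi^*(\bar e,P))$ is $\Sigma^1_m$ over $\aca$. By \eqref{eq:unbounded} and compactness, there is a countable model
\[ \tuple{I',\Y,P'}\models\aca+\neg\zeta+\Gamma(P)+\varphi^*(\bar e,P). \]
By Theorem \ref{thm:class}(b), it is the invariant of some model $\tuple{M',\X'}\models\wklstar$ with a gauge $A'$. By Corollary \ref{cor:translation}, $\sigma(A'_0)$ holds in that model.

Let $\m'$ be $M'$ with its $\Delta_1(A')$-definable sets. Then $\m'$ satisfies $\rcastar+\neg\WKL+\exists X\,\sigma(X)$. The cut $I'$ is still small, and $\m'|I'=\tuple{I',\Y}$ satisfies $\IS^0_1+\neg\zeta$. Any small cut satisfying $\zeta$ would also satisfy $\IS^0_1$, so by Lemma \ref{lem:restrict} it would equal $I'$. Hence there is no such cut, and $\m'\models T$.
\end{proof}

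One further question was raised in \cite[Section 2]{ky}. The sentence used there to express almost isomorphism is $\Sigma^1_1\wedge\Pi^1_1$, and the authors asked whether a $\Pi^1_1$ sentence suffices. A direct argument shows that it does.

\begin{proposition}
Provably in $\rcastar$, the Peano systems almost isomorphic to $\bbn$ are exactly the models of a single $\Pi^1_1$ sentence.
\end{proposition}

\begin{proof}
Add the following $\Pi^1_1$ statement to Dedekind's axioms: for every linear order $\preccurlyeq$ and every binary relation $R$,
\[ \forall z\,\big[R(z,c)\wedge\forall x\,\big(R(z,x)\wedge f(x)\preccurlyeq z\to R(z,f(x))\big)\big]\ \to\ \forall a\,\exists z\,R(z,a). \]
Suppose that the system is almost isomorphic to $\bbn$ and that the antecedent holds. Given $a$, let $z$ be the $\preccurlyeq$-greatest term of the sequence from $c$ to $a$. Bounded induction along this sequence gives $R(z,a)$.

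Conversely, suppose that a Peano system satisfies the statement. Its universe is a set of numbers, so we can let $\preccurlyeq$ be their usual order. Let $R(z,x)$ say that there is a sequence $c,f(c),\dots,x$ all of whose terms after the first are at most $z$. Such a sequence has no repetitions, so it has at most $z+2$ terms. Hence $R$ exists by $\Delta^0_1$ comprehension. It satisfies the antecedent, and the conclusion gives almost isomorphism.
\end{proof}

\end{document}
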